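\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\prt}{\partial}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\title[Spine of Fleming-Viot process]{The spine of the Fleming-Viot process\\ with any number of particles}
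\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in every bounded Euclidean domain and for every number $n\ge 2$ of particles, the law of the spine of the Brownian Fleming-Viot process is singular with respect to the law of Brownian motion conditioned to stay in the domain forever. In intervals, half-lines and bounded $C^1$ domains we prove more: the spine is singular with respect to every Markov process, and the spines for different values of $n$ are mutually singular.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to prove that the spine of a Brownian Fleming-Viot process in a bounded domain never has the law of conditioned Brownian motion, whatever the number of particles, the dimension and the shape of the domain.

In a Fleming-Viot process, $n$ Brownian particles move in a domain $D$. A particle that reaches the boundary dies, and at the same moment one of the others splits in two. Exactly one line of descent lasts as long as the process does. This line is the spine. For large $n$ it resembles Brownian motion conditioned to stay in $D$ forever. Burdzy, Engl\"ander and Marshall \cite{BEM} showed that the two laws are nevertheless singular when $n=2$ and $D$ is a bounded interval. We remove both restrictions. We also show that no other Markov process describes the spine, and that in regular domains the number of particles can be read off a single spine trajectory.

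\subsection{Literature review}
The model comes from \cite{BHM}. It can be continued for all times under regularity assumptions on the boundary \cite{BBF,GK,Lobus}, and in every bounded domain if $n=2$ \cite{MK}. Lin and Lu \cite{LL2} recently constructed, for each $n\ge3$, a bounded domain in $\R^3$ in which the branching times accumulate with positive probability. A result about all bounded domains therefore has to allow for explosion.

Existence and uniqueness of the spine are due to Grigorescu and Kang \cite{GK} and, under minimal assumptions, to Bieniek and Burdzy \cite{BB}. Convergence of the spine to the conditioned process as $n\to\infty$ was proved for finite state spaces in \cite{BB}, for reflected diffusions with soft killing in \cite{Tough}, and for Brownian motion in Lipschitz domains with Lipschitz constant less than $1$ in \cite{BE}.

Burdzy and Engl\"ander \cite[Remark 4.2(v)]{BE} pointed out that it does not seem easy to rule out equality of the two laws for a fixed $n$. To our knowledge, for Brownian particles this has been done only for $n=2$, on the half-line by Burdzy and Tadi\'c \cite{BT} and in a bounded interval in \cite{BEM}. The singularity proof in \cite{BEM} compares occupation times near the boundary and uses the explicit two-particle stationary density found by Kwa\'snicki \cite{MK}. For Markov chains, there is a two-particle example in \cite{BB}. Lin and Lu \cite{LL1} showed that, for $n\ge3$ and generic killing rates on three sites, the surviving ancestry carries a nonzero stationary current.

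We borrow two general tools. Lemma \ref{lem:many} is a many-to-one formula (see \cite{HR}), and the system with one frozen line that appears in it is related to those used for particle Gibbs samplers \cite{ADH,ADM}. Lemma \ref{lem:merge} is the theorem of Blackwell and Dubins \cite{BD} on merging of opinions. In addition, a finite-state counterpart of the boundary relation \eqref{eq:bdry} appears in \cite{LL1}.

\subsection{Heuristics}
We do not use any formula for the stationary distribution. Instead we study the density $Z(b)$ of the spine with respect to Wiener measure, as a function of the path $b$.

The other particles feel the path of the spine only when they jump onto it. A particle that has just done so is far from the boundary and will not jump again soon. Hence, during a period of length of order $\delta$, the other particles sample the path $b$ at most $n-1$ times, except on an event of probability of order $e^{-c/\delta}$. Now place several disjoint windows in this period, add a bump to $b$ in each of them, and take the mixed finite difference of $Z$ with respect to the bumps. With $n$ or more windows the difference is exponentially small. With $n-1$ suitable windows it is at least of order $\delta^{n-1}$, because the probability that a given particle is the spine depends jointly on all the other particles.

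In this sense $Z$ has degree exactly $n-1$, and this identifies $n$. The density of a Markov process is the product of a function of the past and a function of the future. If such a density had degree $n-1$ both before and after a given time, it would have degree $2n-2\ge n$ overall. So the spine is not Markov. The estimates are uniform enough to be repeated along the trajectory, and this gives singularity.

\subsection{Organization of the paper}
Section \ref{sec:model} defines the model and states three theorems. Section \ref{sec:harm} studies the probability that a given particle is the spine, and Section \ref{sec:dens} computes the density of the spine. The main estimate is in Section \ref{sec:windows}. The theorems are derived from it in Section \ref{sec:sing}.

\section{Model and main results}\label{sec:model}

\subsection{Notation and definitions}
Throughout, $D\subset\R^d$, $d\ge1$, is a connected open set which Brownian motion exits in finite time, a.s., from every starting point.

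Let $\Omega$ be the space of paths $\omega$ that are continuous with values in $D$ on an interval $[0,\zeta(\omega))$ and equal to a cemetery point $\dagger$ afterwards. It is a standard Borel space. Let $\calF_t=\sigma(\omega_u,\,u\le t)$, let $\theta_t$ be the shift, and let $W_x$ be the law of Brownian motion started at $x$ and killed on exiting $D$. We write $\|\cdot\|$ for the total variation norm. A law $\mu$ on $\Omega$ is \emph{Markov at time $s$} if the conditional law of $\theta_s\omega$ given $\calF_s$ is $\kappa(\omega_s,\cdot)$ for some probability kernel $\kappa$. It is \emph{Markov} if this holds for every $s>0$. Time homogeneity is not required.

Fix $n\ge2$. The Fleming-Viot process $\X=(X^1,\dots,X^n)$ starts in $D^n$, and its particles move as independent Brownian motions. When $X^j$ hits $\prt D$, it jumps onto a particle $X^i$ chosen uniformly from the other $n-1$. We regard this as the death of $X^j$ and a branching of $X^i$. Exit times have no atoms (see Lemma \ref{lem:exit}), so the jump times $T_1<T_2<\dots$ are well defined. The process lives until $T_\infty=\lim_k T_k$, which may be finite. Let $(\calG_t)$ be the filtration generated by the particles and their choices.

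By \cite{BB} (the statement is reproduced in \cite[Thm.~3.1]{BE}), a.s.\ exactly one line of descent extends over the whole of $[0,T_\infty)$. Its trajectory is the spine $J^n$. We put $J^n_t=\dagger$ for $t\ge T_\infty$, so that $J^n\in\Omega$.

For $x\in D$ and $\y\in D^{n-1}$, let $h_n(x,\y)$ be the probability that the spine begins with the first particle when $\X_0=(x,\y)$. Let $\Pb^n_{x,\y}$ be the law of the spine conditioned on this event, which has positive probability by Lemma \ref{lem:h}. Both objects are symmetric in the coordinates of $\y$. We drop the index $n$ when it is fixed.

Suppose that $D$ is bounded. Let $\lambda$ and $\phi>0$ be the principal Dirichlet eigenvalue and eigenfunction of $-\frac12\Delta$, with $\int_D\phi^2=1$. Brownian motion conditioned to stay in $D$ forever, started at $x$, has the law $Q_x$ given by
\[
Q_x(G)=\int_{G\cap\{t<\zeta\}} e^{\lambda t}\,\frac{\phi(\omega_t)}{\phi(x)}\,W_x(d\omega),\qquad G\in\calF_t .
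\]
It is a Markov process with infinite lifetime and stationary distribution $\phi^2(x)\,dx$.

\subsection{Main results}
In the first two theorems all initial distributions are arbitrary.

\begin{theorem}\label{thm:Q}
Let $D\subset\R^d$ be any bounded domain and let $n\ge2$. The law of the spine $J^n$ and the law of Brownian motion conditioned to stay in $D$ forever are mutually singular.
\end{theorem}

The case $n=2$, $D=(0,\pi)$ is \cite[Thm.~2.4]{BEM}. Theorem \ref{thm:Q} assumes neither boundary regularity nor $T_\infty=\infty$.

\begin{theorem}\label{thm:markov}
Let $n\ge2$ and assume one of the following.
\begin{enumerate}
\item[(a)] $D$ is a bounded interval or a half-line.
\item[(b)] $D$ is bounded and, for some initial distribution, the $n$-particle process has $T_\infty=\infty$ a.s.\ and is stationary.
\end{enumerate}
Then the law of $J^n$ is singular with respect to every Markov law. It is also singular with respect to the law of $J^m$, for every $m\ge2$ with $m\neq n$.
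\end{theorem}

Condition (b) holds when $d\ge2$ and $D$ is a bounded Lipschitz domain whose Lipschitz constant is less than a certain $c(n,d)>0$, by \cite{BBF}. In particular, it holds for all $n$ in bounded $C^1$ domains. For $n=2$ it holds in every bounded domain, by \cite[Cor.~1.4 and Thm.~1.5]{MK}. On the half-line, the theorem shows that for every $n$ the spine is singular with respect to the three-dimensional Bessel process. This extends the two-particle result of \cite{BT}.

The corresponding statements on finite time intervals need no extra hypothesis.

\begin{theorem}\label{thm:local}
Let $D$ be bounded or unbounded, and let the initial configurations be deterministic. For every $n\ge2$ and $s>0$, the law of $J^n$ is not Markov at time $s$. If $m\neq n$, then the laws of $J^m$ and $J^n$ differ on $\calF_t$ for every $t>0$.
\end{theorem}

\begin{remark}
Two questions remain open here. First, in an arbitrary bounded domain we prove the conclusions of Theorem \ref{thm:markov} only on the set of paths that keep returning to a compact subset of $D$ (Proposition \ref{prop:R}). This suffices for Theorem \ref{thm:Q}, but it does not cover exploding trajectories such as those in \cite{LL2}. Second, \cite[Thm.~2.3]{BEM} shows that the inward drift of the two-particle spine in an interval is weaker than that of conditioned Brownian motion. We do not determine the sign of this difference for $n\ge3$.
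\end{remark}

\section{The probability that a particle is the spine}\label{sec:harm}

We begin with three elementary facts about exit times, valid without boundary regularity.

\begin{lemma}\label{lem:exit}
{\rm(i)} If $t>0$ and $A\subset D$ is bounded, then $\inf_{y\in A}W_y(\zeta\le t)>0$.

{\rm(ii)} Under $W_y$, the lifetime $\zeta$ has a density $f(t,y)$ that is continuous and strictly positive on $(0,\infty)\times D$.

{\rm(iii)} There are points $w_k\in D$, $k\ge2$, such that $W_{w_k}(\zeta>1/k)<1/k$.
\end{lemma}

\begin{proof}
(i) Let $B$ be Brownian motion in $\R^d$, and let $g(w)$ be the probability that $B$, started at $w$, visits $D^c$ during $[0,t/2]$. If $g=0$ a.e., then for each $u>0$ the process $B$ a.s.\ avoids $D^c$ during $[u,u+t/2]$, contrary to our assumption on $D$. So $y\mapsto\E_y g(B_{t/2})$ is strictly positive and continuous on $\R^d$. On $D$ it is a lower bound for $W_y(\zeta\le t)$.

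(ii) The function $W_y(\zeta\le t)$ is a smooth solution of the heat equation in $(0,\infty)\times D$, and so is its time derivative $f\ge0$. If $f(t,y)=0$, the strong maximum principle gives $f=0$ on $(0,t]\times D$. This contradicts (i).

(iii) Otherwise $W_y(\zeta>1/k)\ge1/k$ for some $k$ and all $y\in D$. Let $\sigma_j$ be the exit times from an increasing sequence of relatively compact open sets exhausting $D$. The strong Markov property gives $W_y(\zeta-\sigma_j>1/k)\ge1/k$ for all $j$. This is impossible since $\sigma_j\uparrow\zeta<\infty$.
\end{proof}

\begin{lemma}\label{lem:h}
The function $h$ is strictly positive and harmonic in $D^n$. For $x\in D$ and $\y'=(y_1,\dots,y_{n-2})\in D^{n-2}$,
\begin{equation}\label{eq:bdry}
\lim_{k\to\infty}h(x,\y',w_k)=\frac1{n-1}\Big(2h(x,\y',x)+\sum_{j=1}^{n-2}h(x,\y',y_j)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The strong Markov property at the exit time from a small ball in $D^n$ gives the mean value property. Some particle is the spine, so $h\not\equiv0$. Since $D^n$ is connected, $h>0$.

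Start the process from $(x,\y',w_k)$ and let $k\to\infty$. With probability tending to $1$, the last particle is the first to jump, and the displacements of the others at that time tend to $0$ in probability. If it jumps onto the first particle, the latter has two descendants at the same point, either of which may carry the spine. Otherwise the first particle has one descendant. The strong Markov property at $T_1$ and the continuity of $h$ now give \eqref{eq:bdry}.
\end{proof}

Let $\prt_{j,v}$ denote the derivative in the variable $y_j$ in the direction $v\in\R^d$. The next result says that $h$ depends jointly on all the competing particles.

\begin{proposition}\label{prop:top}
For every $x\in D$ there are $\z\in D^{n-1}$ and unit vectors $v_1,\dots,v_{n-1}$ such that
\[
\prt_{1,v_1}\cdots\prt_{n-1,v_{n-1}}h(x,\z)>0 .
\]
\end{proposition}

\begin{proof}
Let $g(\y)=h(x,\y)$. Let $k\in\{0,\dots,n-1\}$ be the largest integer for which there are unit vectors $v_1,\dots,v_k$ with
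\[
\Phi:=\prt_{1,v_1}\cdots\prt_{k,v_k}g\not\equiv0 .
\]
Here $\Phi=g$ if $k=0$. It is enough to show that $k=n-1$, because we may replace $v_1$ by $-v_1$.

Suppose that $k\le n-2$. By the maximality of $k$ and the symmetry of $g$, the gradient of $\Phi$ in each of $y_{k+1},\dots,y_{n-1}$ vanishes. As $D$ is connected, $\Phi$ depends only on $y_1,\dots,y_k$.

The convergence in \eqref{eq:bdry} is bounded, so it holds in the sense of distributions in $\y'$. Apply $\prt_{1,v_1}\cdots\prt_{k,v_k}$ to both sides. Every term of the sequence on the left becomes $\Phi$. On the right, $g(\y',x)$ becomes $\Phi$, and so does $g(\y',y_j)$ for $j>k$. For $j\le k$, the variable $y_j$ occupies two slots of $g(\y',y_j)$, so the chain rule and the symmetry of $g$ give $2\Phi$. Therefore
\[
\Phi=\frac{2+(n-2)+k}{n-1}\,\Phi=\frac{n+k}{n-1}\,\Phi .
\]
Hence $\Phi\equiv0$, a contradiction.
\end{proof}

\section{The density of the spine}\label{sec:dens}

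\subsection{Particles guided by a path}
Fix $t>0$, a path $b\in C([0,t],D)$ and $\y\in D^{n-1}$. Let $B^1,\dots,B^{n-1}$ be Brownian motions and let $U^j_k$, for $1\le j\le n-1$ and $k\ge1$, be uniform on $\{1,\dots,n-1\}$, all independent.

The \emph{system guided by $b$} is the process $\Y^b=(Y^1,\dots,Y^{n-1})$ defined as follows. It starts at $\y$, and between its jumps $Y^j$ has the increments of $B^j$. When $Y^j$ hits $\prt D$ for the $k$-th time, say at time $u$, it jumps onto the particle with index $U^j_k$ if $U^j_k\neq j$, and to the point $b_u$ if $U^j_k=j$. A jump of the second kind is called a \emph{landing}. Let $N^b_t$ be the number of landings in $[0,t]$.

For a bounded open set $V$ with $\overline V\subset D$, we write
\begin{equation}\label{eq:V}
r=\dist(V,D^c),\qquad V'=\{y:\dist(y,V)\le r/2\}.
\end{equation}
The set $V'$ is a compact subset of $D$.

\begin{lemma}\label{lem:guided}
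Fix $t$ and $V$ as above.

{\rm(i)} There is a random variable $N^*$ with $\E4^{N^*}<\infty$ such that, for each $b\in C([0,t],V)$ and $\y\in D^{n-1}$, a.s.\ the guided system has finitely many jumps in $[0,t]$ and $N^b_t\le N^*$.

{\rm(ii)} If $A\subset D$ is bounded, there is $c>0$ such that $\P(\Y^b_t\in(V')^{n-1})\ge c$ for all $b\in C([0,t],V)$ and $\y\in A^{n-1}$.
\end{lemma}

\begin{proof}
(i) Let $\sigma^j_0=0$, and let $\sigma^j_{k+1}$ be the first time after $\sigma^j_k$ at which $B^j$ is at distance $r/2$ from $B^j(\sigma^j_k)$. Put $M^j=\max\{k:\sigma^j_k\le t\}$. For every $\alpha>0$,
\[
\P(M^j\ge k)\le e^{\alpha t}\big(\E e^{-\alpha\sigma^j_1}\big)^k,
\]
so $M^j$ has all exponential moments. If $u<u'$ are consecutive landing times of $Y^j$, then $B^j$ moves by at least $r$ during $[u,u']$, so $(u,u']$ contains one of the times $\sigma^j_k$. Thus $N^*=\sum_j(1+M^j)$ bounds the number of landings.

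For each $j$, a.s.\ $U^j_k=j$ for infinitely many $k$. Infinitely many jumps would therefore produce infinitely many landings, which is impossible.

(ii) For each $j$, consider the event that $y_j+B^j$ exits $D$ by time $t$, that $U^j_1=j$, and that $B^j$ moves by at most $r/2$ during the $t$ units of time after the exit. On this event $Y^j_t\in V'$. These events are independent, and their probabilities are bounded below by Lemma \ref{lem:exit}(i).
\end{proof}

\subsection{A many-to-one formula}
Define
\begin{equation}\label{eq:Z}
Z^n_t(\y,b)=\E\big[2^{N^b_t}\,h_n(b_t,\Y^b_t)\big].
\end{equation}
By Lemma \ref{lem:guided}(i), this is finite for every $b\in C([0,t],D)$.

Now return to the Fleming-Viot process. On $\{t<T_\infty\}$, let $H^i$ be the ancestral path of $X^i_t$ on $[0,t]$, and let $N^i$ be the number of branchings along it. Let $\wh\X^i_t$ be the vector of positions of the other $n-1$ particles. Let $\calI_t$ be the set of indices $i$ such that $X^i_t$ descends from $X^1_0$.

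\begin{lemma}\label{lem:many}
Suppose that $\X_0=(x,\y)$. If $F\ge0$ is measurable and symmetric in the coordinates of its last argument, then
\begin{equation}\label{eq:many}
\E\Big[\sum_{i\in\calI_t}F(H^i,N^i,\wh\X^i_t);\,t<T_\infty\Big]
=\int_{\{t<\zeta\}}\E\big[2^{N^b_t}F(b,N^b_t,\Y^b_t)\big]\,W_x(db).
\end{equation}
Consequently, for $G\in\calF_t$,
\begin{equation}\label{eq:dens}
\Pb^n_{x,\y}(G\cap\{t<\zeta\})=\int_{G\cap\{t<\zeta\}}\frac{Z^n_t(\y,b)}{h_n(x,\y)}\,W_x(db).
\end{equation}
\end{lemma}

\begin{proof}
Mark the first particle. Whenever a particle jumps onto the marked one, toss an independent fair coin to decide which of the two keeps the mark. The mark is lost when its carrier hits $\prt D$. Given $\calG_t$, a particle $i\in\calI_t$ carries the mark at time $t$ with probability $2^{-N^i}$. So the left side of \eqref{eq:many} is the expectation of $2^{N^i}F(H^i,N^i,\wh\X^i_t)$ for the marked index $i$, on the event that $t<T_\infty$ and the mark has not been lost.

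Each time the mark changes carrier, exchange the labels of the two particles involved. They are at the same point, so by the strong Markov property the relabeled system is again a Fleming-Viot process. In that system the marked particle always has label $1$. Until its first exit it is a Brownian motion $b$, and given $b$ the other particles form the system guided by $b$. By Lemma \ref{lem:guided}(i), no explosion occurs before this exit. This proves \eqref{eq:many}.

Given $\calG_t$, the spine passes through $X^i_t$ with probability $h(X^i_t,\wh\X^i_t)$, and in that case it agrees with $H^i$ on $[0,t]$. So \eqref{eq:dens} follows from \eqref{eq:many} with $F(b,k,\y)=\bone_G(b)h(b_t,\y)$.
\end{proof}

\begin{remark}
If $D$ is bounded and $T_\infty=\infty$ a.s., then \eqref{eq:dens} shows that $\Pb^n_{x,\y}$ and $Q_x$ are equivalent on each $\calF_t$. Thus Theorem \ref{thm:Q} requires the infinite time horizon.
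\end{remark}

\begin{lemma}\label{lem:hlow}
If $D$ is bounded and $K\subset D$ is compact, then $\inf_{K\times D^{n-1}}h_n>0$.
\end{lemma}

\begin{proof}
Choose an open $V$ with $K\subset V$ and $\overline V\subset D$. By \eqref{eq:dens} with $t=1$ and Lemma \ref{lem:guided}(ii) with $A=D$,
\[
h(x,\y)\ge\int_{\{1<\zeta\}}Z_1(\y,b)\,W_x(db)\ge c\,W_x\big(b([0,1])\subset V\big)\min_{(V')^n}h .
\]
The right side is bounded below for $x\in K$.
\end{proof}

Next we describe the future of the spine given its own past. On $\{t<T_\infty\}$, let $\rho_t$ be the conditional law, given $(J_u,\,u\le t)$, of the positions at time $t$ of the $n-1$ particles that do not carry the spine.

\begin{lemma}\label{lem:cond}
For any initial distribution and any $t\ge0$, the conditional law of $\theta_tJ$ given $(J_u,\,u\le t)$ is $\int\Pb^n_{J_t,\y}\,\rho_t(d\y)$, a.s.\ on $\{t<T_\infty\}$. Moreover,
\begin{equation}\label{eq:inv}
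\E\Big[\int\frac{\rho_t(d\y)}{h_n(J_t,\y)};\,t<T_\infty\Big]\le n .
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the index of the particle carrying the spine at time $t$. By the Markov property of $\X$ and the uniqueness of the spine, the conditional law of $\theta_tJ$ given $\calG_t$ and $I$ is $\Pb^n_{J_t,\y}$ with $\y=\wh\X^I_t$. The path $(J_u,\,u\le t)$ is measurable with respect to $\calG_t\vee\sigma(I)$, so the first claim follows by conditioning again. Since $\P(I=i\mid\calG_t)=h(X^i_t,\wh\X^i_t)$, the left side of \eqref{eq:inv} equals $n\P(t<T_\infty)$.
\end{proof}

\section{Perturbing the spine in short time windows}\label{sec:windows}

For $x\in D$, a Borel set $A\subset D$ and $M\ge1$, let $\calS_n(x,A,M)$ be the class of laws $\int\Pb^n_{x,\y}\,\rho(d\y)$, where $\rho$ is a probability measure on $D^{n-1}$ satisfying
\[
\rho(A^{n-1})\ge\frac12,\qquad\int\frac{\rho(d\y)}{h_n(x,\y)}\le M .
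\]
This section is devoted to the following estimate.

\begin{proposition}\label{prop:sep}
Fix $n\ge2$, $s>0$, $M\ge1$, a compact set $K\subset D$ and a bounded Borel set $A\subset D$. There is $\gamma>0$ with the following property. Let $x\in K$ and $P\in\calS_n(x,A,M)$. Suppose that $\mu$ is Markov at time $s$, or that $\mu\in\calS_m(x,A,M)$ for some $2\le m<n$. Then the restrictions of $P$ and $\mu$ to $\calF_{2s}$ are at total variation distance at least $\gamma$.
\end{proposition}

\subsection{Windows and bumps}
Put $\ell=n-1$. By Proposition \ref{prop:top} and continuity, we can fix points $x_0,z_1,\dots,z_\ell\in D$, unit vectors $v_1,\dots,v_\ell$ and numbers $a,\eta>0$ such that
\begin{equation}\label{eq:a}
\prt_{1,v_1}\cdots\prt_{\ell,v_\ell}h_n\ge a\quad\text{on }\ B(x_0,3\eta)\times B(z_1,3\eta)\times\dots\times B(z_\ell,3\eta),
\end{equation}
and the closures of these balls lie in $D$. Set $z_{k+\ell}=z_k$ and $v_{k+\ell}=v_k$ for $1\le k\le\ell$. Fix a bounded connected open set $V$ that contains $K$ and the balls and satisfies $\overline V\subset D$. Let $r$ and $V'$ be as in \eqref{eq:V}.

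For $0<\delta<s/(4\ell)$, put $t_0=s-\ell\delta$ and $t_1=s+\ell\delta$. Divide $[t_0,t_1]$ into $2\ell$ intervals of length $\delta$. The \emph{window} $I_k$ is the closed middle third of the $k$-th interval, and $I_k'$ is the middle third of $I_k$. The windows indexed by
\[
S_-=\{1,\dots,\ell\}\qquad\text{and}\qquad S_+=\{\ell+1,\dots,2\ell\}
\]
lie before and after $s$, respectively. Choose smooth functions $\chi_k$ with $0\le\chi_k\le1$ that vanish outside $I_k$ and equal $1$ on $I_k'$. For $S\subset\{1,\dots,2\ell\}$ and a function $F$ of a path, define
\[
\psi_S=\eta\sum_{k\in S}\chi_kv_k,\qquad
\Delta_SF(b)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}F(b+\psi_{S'}).
\]
We will perturb the paths in the tube
\[
\Gamma=\big\{b\in C([0,t_1],V):\ |b_{t_1}-x_0|<\eta,\ \ |b_u-z_k|<\eta\text{ for }u\in I_k,\ 1\le k\le2\ell\big\}.
\]
If $b\in\Gamma$, then every path $b+\psi_S$ takes values in $V$. We abbreviate $Z^m_{t_1}$ to $Z^m$, and $\Delta_S$ acts on its path argument.

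\begin{lemma}\label{lem:main}
There are $c,C>0$, independent of $\delta$, such that for all $b\in\Gamma$, $2\le m\le n$, $\y\in D^{m-1}$ and $S\subset\{1,\dots,2\ell\}$,
\begin{align}
0\le Z^m(\y,b+\psi_S)&\le C,\label{eq:e1}\\
|\Delta_SZ^m(\y,b)|&\le Ce^{-c/\delta}&&\text{if }|S|\ge m,\label{eq:e2}\\
\Delta_SZ^n(\y,b)&\ge c\,\delta^\ell\,\bone_{A^\ell}(\y)-Ce^{-c/\delta}&&\text{if }m=n\text{ and }S\in\{S_-,S_+\}.\label{eq:e3}
\end{align}
\end{lemma}

\begin{proof}
Take $N^*$ from Lemma \ref{lem:guided}(i), for the time $2s$. Since $h_m\le1$, the bound \eqref{eq:e1} is immediate.

\emph{Step 1. Coupling.} For $S'\subset S$, run the systems of $m-1$ particles guided by $b+\psi_{S'}$, all with the same $B^j$ and $U^j_k$. They coincide up to time $t_0$. Let $N^{S'}$ and $\Y^{S'}$ be their numbers of landings and their configurations at time $t_1$. Then $\Delta_SZ^m(\y,b)=\E\Xi$, where
\[
\Xi=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,2^{N^{S'}}h_m(b_{t_1},\Y^{S'}).
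\]
Let $E$ be the event that every increment of every $B^j$ within $[t_0,t_1]$ has norm less than $\min(\eta,r)/n$. Then $\P(E^c)\le Ce^{-c/\delta}$. Since $|\Xi|\le4^\ell2^{N^*}$, the Cauchy-Schwarz inequality gives, with new constants,
\begin{equation}\label{eq:bad}
\E\big[|\Xi|;E^c\big]\le Ce^{-c/\delta}.
\end{equation}

Consider one of the coupled systems on the event $E$. Call all particles \emph{old} at time $t_0$. A particle becomes \emph{new} when it lands or jumps onto a new particle. We claim that no new particle hits $\prt D$ by time $t_1$. Up to the first such hit, no particle jumps after becoming new. The position of a new particle is therefore the value of the guiding path at some landing time, plus at most $m-1$ increments of the $B^j$. This position is at distance at most $(m-1)r/n<r$ from $V$, which proves the claim.

Thus all jumps in $(t_0,t_1]$ are made by old particles. The motion of the old particles, and the times and the ways in which they become new, do not involve the guiding path. Hence the following statements hold on $E$.
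\begin{enumerate}
\item[(1)] The times and targets of all jumps are the same for all $S'$. In particular, $N^{S'}$ does not depend on $S'$.
\item[(2)] Each particle lands at most once in $(t_0,t_1]$.
\item[(3)] $\Y^{S'}$ depends on $S'$ only through the values of $\psi_{S'}$ at the landing times.
\end{enumerate}

\emph{Step 2. Proof of \eqref{eq:e2}.} Suppose that $E$ occurs and that, for some $k\in S$, there is no landing in $I_k$. By (1) and (3), the terms of $\Xi$ indexed by $S'$ and $S'\cup\{k\}$ cancel for each $S'\subset S\setminus\{k\}$. So $\Xi=0$. If $|S|\ge m$, such a $k$ always exists, by (2). Now \eqref{eq:e2} follows from \eqref{eq:bad}.

\emph{Step 3. Proof of \eqref{eq:e3}.} Let $m=n$ and $S=S_\pm$. On $E$, we have $\Xi=0$ unless each $I_k$, $k\in S$, contains a landing time $u_k$. In that case, by (2), each of the $\ell$ particles lands exactly once in $(t_0,t_1]$, and it does not jump afterwards. The particle that lands at time $u_k$ ends at
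\[
\xi_k+\bone_{\{k\in S'\}}\,\eta\chi_k(u_k)v_k,
\]
where $\xi_k$ is $b_{u_k}$ plus one Brownian increment. So $\xi_k$ does not depend on $S'$, and $|\xi_k-z_k|<2\eta$. Use the symmetry of $h_n$ to order the particles by their landing times, and apply the fundamental theorem of calculus in each variable. By (1) and \eqref{eq:a},
\[
\Xi\ge a\eta^\ell\prod_{k\in S}\chi_k(u_k).
\]
In particular, $\Xi\ge0$ on all of $E$.

Write $S=\{k_1,\dots,k_\ell\}$. In the system guided by $b$, let $E'$ be the event that, for every $j$, the first jump of $Y^j$ after time $s/2$ is a landing and takes place in $I'_{k_j}$. Then $\Xi\ge a\eta^\ell$ on $E\cap E'$.

Suppose that $\y\in A^\ell$. By Lemma \ref{lem:guided}(ii), $\Y^b_{s/2}\in(V')^\ell$ with probability at least $c$. Given the past at time $s/2$, the waiting times for the next jumps of the particles are independent, with densities $f(\cdot,Y^j_{s/2})$. Each of these jumps is independently a landing with probability $1/\ell$. The intervals $I_k'-s/2$ have length $\delta/9$ and lie in $[s/4,3s/4]$. By Lemma \ref{lem:exit}(ii), $f$ is bounded below on $[s/4,3s/4]\times V'$. Hence $\P(E')\ge c\delta^\ell$. Together with the bound on $\P(E^c)$ and \eqref{eq:bad}, this gives \eqref{eq:e3}.
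\end{proof}

\subsection{Comparison of densities}

\begin{proof}[Proof of Proposition \ref{prop:sep}]
All densities below are taken with respect to $W_x$, on $\calF_{t_1}$ and on the event $\{t_1<\zeta\}$. By \eqref{eq:dens}, $P$ has the density
\[
p(b)=\int\frac{Z^n(\y,b)}{h_n(x,\y)}\,\rho(d\y).
\]
Note that $|S_-\cup S_+|=2n-2\ge n$ and $1/h_n\ge1$. So Lemma \ref{lem:main} gives, for $b\in\Gamma$, all $S$ and all sufficiently small $\delta$,
\begin{equation}\label{eq:p}
0\le p(b+\psi_S)\le CM,\qquad
\Delta_{S_\pm}p(b)\ge\frac c4\,\delta^\ell,\qquad
|\Delta_{S_-\cup S_+}p(b)|\le CMe^{-c/\delta}.
\end{equation}
Fix $\delta$ so small that \eqref{eq:p} holds and
\[
\beta_1:=\frac c4\delta^\ell-CMe^{-c/\delta}>0,\qquad
\beta_2:=\Big(\frac c4\delta^\ell\Big)^2-(CM)^2e^{-c/\delta}>0 .
\]
This choice does not depend on $x$, $P$ or $\mu$.

Let $q$ be the density of the absolutely continuous part of $\mu$. We will show that, for a suitable version of $q$ and some $\beta>0$ independent of $x$, $P$ and $\mu$,
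\begin{equation}\label{eq:gap}
\sum_{S\subset\{1,\dots,2\ell\}}|p-q|(b+\psi_S)\ge\beta\qquad\text{for all }b\in\Gamma .
\end{equation}

Suppose first that $\mu\in\calS_m(x,A,M)$ with $m<n$. Take the version of $q$ given by \eqref{eq:dens}. Since $|S_-|=n-1\ge m$, \eqref{eq:e2} yields $|\Delta_{S_-}q|\le CMe^{-c/\delta}$ on $\Gamma$. Hence $\Delta_{S_-}(p-q)\ge\beta_1$, and \eqref{eq:gap} follows.

Suppose next that $\mu$ is Markov at time $s$, with kernel $\kappa$. Let $q_-$ be the density of the absolutely continuous part of $\mu$ on $\calF_s$ and $\{s<\zeta\}$. For $w\in D$, take the Lebesgue decomposition of $\kappa(w,\cdot)$ with respect to $W_w$, on $\calF_{t_1-s}$ and $\{t_1-s<\zeta\}$. Its density $q_+(w,\cdot)$ and its singular set can be chosen jointly measurable in $w$ and the path, by martingale convergence along a generating sequence of finite partitions. We take $q_-$ and $q_+$ finite everywhere. As $W_x$ is also Markov at time $s$, a version of $q$ is
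\[
q(b)=q_-(b|_{[0,s]})\,q_+(b_s,\theta_sb).
\]
The bumps indexed by $S_-$ affect only the first factor, and those indexed by $S_+$ affect only the second. Therefore the expression
\[
\Lambda F(b)=\Delta_{S_-}F(b)\,\Delta_{S_+}F(b)-F(b)\,\Delta_{S_-\cup S_+}F(b)
\]
vanishes for $F=q$. On the other hand, $\Lambda p\ge\beta_2$ on $\Gamma$ by \eqref{eq:p}. Now $\Lambda F(b)$ is a fixed polynomial in the $4^\ell$ numbers $F(b+\psi_S)$, and for $F=p$ these numbers lie in $[0,CM]$. Uniform continuity of this polynomial on bounded sets gives \eqref{eq:gap}.

It remains to integrate \eqref{eq:gap}. By the Cameron-Martin theorem and integration by parts, translation by $\psi_S$ multiplies Wiener measure by
\[
\exp\Big(-\int_0^{t_1}\psi_S''(u)\cdot b_u\,du-\frac12\int_0^{t_1}|\psi_S'(u)|^2\,du\Big).
\]
On paths with values in $V$ this factor is bounded by a constant $C_\delta$. Hence
\[
\beta\,W_x(\Gamma)\le4^\ell C_\delta\int_{\{t_1<\zeta\}}|p-q|\,dW_x
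\le4^\ell C_\delta\,\big\|(P-\mu)|_{\calF_{2s}}\big\| .
\]
The set $\Gamma$ is open. Since $V$ is connected, it contains a path starting from any given point of $V$. So $x\mapsto W_x(\Gamma)$ is positive on $V$ by the support theorem, and lower semicontinuous by Fatou's lemma. It is therefore bounded below on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\X_0=(x,\y)$. By symmetry, the law of $J^n$ given $\{J^n_0=x\}$ is $\Pb^n_{x,\y}$, even if several particles start at $x$. This law belongs to $\calS_n(x,A,M)$ for some finite set $A$ and some $M$. Conditioning on the starting point preserves the Markov property at time $s$. So the first claim follows from Proposition \ref{prop:sep} with $K=\{x\}$.

Suppose that $m<n$ and that the laws of $J^m$ and $J^n$ agree on $\calF_t$. Then one of the $m$ particles starts at $x$. Conditioning on $\{\omega_0=x\}$ shows that $\Pb^n_{x,\y}$ agrees on $\calF_t$ with some $\Pb^m_{x,\y'}$. This contradicts Proposition \ref{prop:sep} with $s=t/2$.
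\end{proof}

\section{Singularity on the infinite time interval}\label{sec:sing}

For a law $P$ on $\Omega$, let $P^{(t)}(\omega)$ be a regular conditional law of the shifted path given $\calF_t$. If $\mu$ is Markov, then for $\mu$-a.e.\ $\omega$ and all positive rational $t$ and $s$, the law $\mu^{(t)}(\omega)$ is Markov at time $s$. This follows from the Markov property of $\mu$ at time $t+s$, applied to countable generating families of events. Recall that two laws $P$ and $\mu$ are mutually singular if and only if their largest common minorant $P\wedge\mu$ is zero.

The following lemma is a form of the main result of \cite{BD}. We include the short proof.

\begin{lemma}\label{lem:merge}
For $(P\wedge\mu)$-a.e.\ $\omega$, we have $\|P^{(t)}(\omega)-\mu^{(t)}(\omega)\|\to0$ as $t\to\infty$ through the rationals.
\end{lemma}

\begin{proof}
We may assume that $P\wedge\mu\neq0$. Let $\nu$ be this measure normalized to have mass $1$. The density $L=d\nu/dP$ is bounded. Put $L_t=E_P[L\mid\calF_t]$. By Bayes' formula, $\nu$-a.s.,
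\[
\|\nu^{(t)}-P^{(t)}\|\le E_P\big[|L-L_t|\,\big|\,\calF_t\big]\big/L_t .
\]
The denominator tends to $L$, which is $\nu$-a.s.\ positive. Let $\xi_u=\sup_{t\ge u}|L-L_t|$, the supremum being over rational $t$. For $t\ge u$ the numerator is at most $E_P[\xi_u\mid\calF_t]$, which tends to $\xi_u$ as $t\to\infty$. Also $\xi_u\to0$ as $u\to\infty$. So $\|\nu^{(t)}-P^{(t)}\|\to0$, $\nu$-a.s. The same argument applies with $\mu$ in place of $P$.
\end{proof}

\subsection{Bounded domains}
Define the set of recurrent paths
\[
\calR=\Big\{\omega:\ \zeta(\omega)=\infty,\ \limsup_{t\to\infty}\dist(\omega_t,D^c)>0\Big\}.
\]

\begin{proposition}\label{prop:R}
Let $D$ be any bounded domain and let $P$ be the law of $J^n$. Let $\mu$ be a Markov law or the law of $J^m$ with $m\neq n$. The initial distributions are arbitrary. Then $(P\wedge\mu)(\calR)=0$.
\end{proposition}

\begin{proof}
In the second case we may assume that $m<n$. Fix a compact set $K\subset D$. By Lemmas \ref{lem:hlow} and \ref{lem:cond}, there is $M$ with the following property. For $(P\wedge\mu)$-a.e.\ $\omega$ and every positive rational $t$ with $\omega_t\in K$, we have $P^{(t)}(\omega)\in\calS_n(\omega_t,D,M)$, while $\mu^{(t)}(\omega)$ is Markov at time $1$ or belongs to $\calS_m(\omega_t,D,M)$.

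By Proposition \ref{prop:sep}, at all such times $\|P^{(t)}(\omega)-\mu^{(t)}(\omega)\|\ge\gamma$, where $\gamma>0$ does not depend on $t$ or $\omega$. By Lemma \ref{lem:merge}, the paths that visit $K$ at arbitrarily large rational times form a $(P\wedge\mu)$-null set. By continuity of paths, $\calR$ is the union of these sets over $K=\{x:\dist(x,D^c)\ge1/j\}$, $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
The conditioned process has a stationary probability distribution with a positive density. So the Poincar\'e recurrence theorem gives $Q_x(\calR)=1$ for a.e.\ $x$. The law of $\omega_1$ under $Q_x$ is absolutely continuous, and hence $Q_x(\calR)=1$ for every $x$. Thus the law $\mu$ of the conditioned process, with any initial distribution, is Markov and is carried by $\calR$. If $P$ is the law of $J^n$, Proposition \ref{prop:R} gives $(P\wedge\mu)(\Omega)=(P\wedge\mu)(\calR)=0$.
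\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov} for bounded $D$]
By Proposition \ref{prop:R}, it suffices to show that $J^n\in\calR$ a.s., for every initial configuration.

Assume (b), and let $g(\x)=\P(J^n\in\calR\mid\X_0=\x)$. The set $\calR$ is shift invariant, so $g$ is harmonic in $D^n$ by the strong Markov property. By the Poincar\'e recurrence theorem, the stationary process a.s.\ returns to $K^n$ at infinitely many integer times, for some random compact $K\subset D$. At those times the spine is in $K$. So $g=1$ at some point, and $g\equiv1$ by the maximum principle.

Now let $D$ be a bounded interval, say $D=(0,\pi)$. Then $T_\infty=\infty$ a.s., by \cite[Thm.~1]{GK} or \cite{Lobus}. Let $K=[\pi/6,5\pi/6]$ and let $\sigma$ be the first time that some particle is in $K$. The process $\sum_i\sin^2X^i_t$ takes values in $[0,n]$ and jumps only upwards. Its drift $\sum_i\cos2X^i_t$ is at least $n/2$ before time $\sigma$. Hence $\E\sigma\le2$ for every initial configuration.

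By Lemma \ref{lem:hlow}, the spine is in $K$ at time $\sigma$ with probability at least some $c>0$, uniformly in the initial configuration. Therefore, for $t\ge u$,
\[
\P(J_v\in K\text{ for some }v\ge u\mid\calG_t)\ge c .
\]
By L\'evy's zero-one law, the event on the left has probability $1$. As $u$ is arbitrary, $J\in\calR$ a.s.
\end{proof}

\subsection{The half-line}
Here scaling takes the place of recurrence.

\begin{lemma}\label{lem:half}
Let $D=(0,\infty)$ and $n\ge2$. Then $T_\infty=\infty$ a.s., and $h_n(x,\y)\to0$ as $\max_jy_j/x\to\infty$, uniformly in the other coordinates.
\end{lemma}

\begin{proof}
Construct $\X$ from $n$ independent Brownian motions that supply the increments of the particles between jumps. Let $E_t$ be the event that all their increments within $[0,t]$ are smaller than $1/3$ in absolute value. Then $\P(E_t^c)\to0$ as $t\to0$.

Suppose that one particle starts at $1$. On $E_t$ it does not jump by time $t$, and a particle that jumps onto it does not jump again by time $t$. So it receives at most $n-1$ jumps. Each jump of another particle is directed at it with conditional probability $1/(n-1)$. Hence, whatever the initial positions of the other particles,
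\begin{equation}\label{eq:half}
\P(T_k\le t)\le\P(E_t^c)+\varepsilon_k,\qquad
\varepsilon_k:=\P\big(\mathrm{Bin}(k,\tfrac1{n-1})\le n-1\big),
\end{equation}
and $\varepsilon_k\to0$ as $k\to\infty$.

For the second claim we may assume by scaling that $\max_jy_j=1$. If $T_k>t$ and the spine begins with the first particle, then that particle has a descendant at time $t$ with at most $k$ branchings along its line. By \eqref{eq:many}, this has probability at most $2^kW_x(\zeta>t)$. Thus
\[
h(x,\y)\le\P(E_t^c)+\varepsilon_k+2^kW_x(\zeta>t).
\]
Let $x\to0$, then $k\to\infty$, and then $t\to0$.

For the first claim, take $R$ larger than all initial positions. Until some particle reaches $R$, the process is a Fleming-Viot process in $(0,R)$, which does not explode. So on $\{T_\infty<\infty\}$ some particle reaches $R$ before $T_\infty$. The strong Markov property, scaling and \eqref{eq:half} give $\P(T_\infty\le u)\le\P(E_{u/R^2}^c)$. Let $R\to\infty$.
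\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov} for $D=(0,\infty)$]
Let $P$ be the law of $J^n$. Let $\mu$ be a Markov law or, without loss of generality, the law of $J^m$ with $m<n$. Suppose that $\nu=P\wedge\mu$ is nonzero, and fix $M>4n/\nu(\Omega)$. By Lemma \ref{lem:half}, there is $R$ such that $h_k(x,\y)\le1/(2M)$ whenever $2\le k\le n$ and $\max_jy_j>Rx$.

Fix an integer $t\ge1$. Let $G_t$ be the set of paths $\omega$ for which
\[
\int\frac{\rho_t(d\y)}{h_n(\omega_t,\y)}\le M,
\]
and for which the analogous inequality for $m$ particles also holds if $\mu$ is the law of $J^m$. By \eqref{eq:inv} and Markov's inequality, $\nu(G_t^c)\le2n/M<\nu(\Omega)/2$. On $G_t$, the choice of $R$ gives $\rho_t(\max_jy_j>R\omega_t)\le1/2$, and likewise for $m$ particles.

For $\omega\in G_t$, choose $i\in\mathbb Z$ with $x:=2^{-i}\omega_t\in[1,2)$, and apply the Brownian scaling $b\mapsto2^{-i}b(4^i\,\cdot)$. This map preserves total variation distances. For $\nu$-a.e.\ such $\omega$, it sends $P^{(t)}(\omega)$ into $\calS_n(x,(0,2R],M)$. It sends $\mu^{(t)}(\omega)$ either into $\calS_m(x,(0,2R],M)$ or to a law that is Markov at time $1$.

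Proposition \ref{prop:sep} with $K=[1,2]$ now gives $\gamma>0$, independent of $t$, such that
\[
\nu\big(\|P^{(t)}-\mu^{(t)}\|\ge\gamma\big)\ge\nu(\Omega)/2\qquad\text{for all integers }t\ge1 .
\]
This contradicts Lemma \ref{lem:merge}. Hence $\nu=0$.
\end{proof}

\end{document}
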